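\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{Sharp concentration inequalities and exact large deviation rates\\ for Young towers with stretched exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a concentration inequality for separately H\"older functions of the orbits of a nonuniformly expanding or nonuniformly hyperbolic map. The deviation is at most a Gaussian term plus the largest total Lipschitz weight that can be covered by time intervals of a given total cost. The second term has the optimal coefficient $1$. For stretched exponential tails this strictly improves the inequality of Cuny, Dedecker and Merlev\`ede, and the resulting moment bound is optimal, up to constants, for every vector of Lipschitz constants and every order. For Birkhoff sums we also obtain exact logarithmic asymptotics, from the Gaussian range through the transition to the large deviation range.
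\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $(X,d)$ be a bounded, complete, separable metric space and $T\colon X\to X$ a Borel map. We are given a Borel set $Y\subset X$, a finite or countable partition $\Gamma$ of $Y$, and a return time $R\colon Y\to\N=\{1,2,\dots\}$ that is constant on each $a\in\Gamma$. The map $F=T^R\colon Y\to Y$ preserves a probability measure $\mu$ with $\mu(a)>0$ for all $a\in\Gamma$. We assume throughout that $\gcd R=1$ and $\int R^2d\mu<\infty$. The associated $T$-invariant probability measure is
\[
\nu=\Big(\int R\,d\mu\Big)^{-1}\sum_{l\ge0}T^l_*(\mu|_{\{R>l\}}).
\]
The itinerary of $y\in Y$ is the sequence $\omega(y)=(a_0,a_1,\dots)$ with $F^jy\in a_j$. We call $(T,\nu)$ a \emph{Young system} if the following hold for some $C_0>0$ and $\theta\in(0,1)$.
\begin{itemize}
\item[(Y1)] There are probability vectors $g(\cdot|\omega)$ on $\Gamma$, indexed by all sequences $\omega$, such that $\mu(y\in a\mid\omega(Fy))=g(a|\omega(Fy))$, and $g(a|\omega)\le e^{C_0\theta^j}g(a|\omega')$ whenever $\omega,\omega'$ have the same first $j\ge0$ letters.
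\item[(Y2)] For $y,y'$ in a set of full measure, if their itineraries agree at the indices $0,\dots,2j$, then $d(T^lF^jy,T^lF^jy')\le C_0\theta^j$ for $0\le l<R(F^jy)$.
\end{itemize}
These conditions hold for the nonuniformly expanding maps of \cite{Y99,CDM}: (Y1) is bounded distortion for the invariant measure, and (Y2) follows from the expansion of $F$. They also hold for nonuniformly hyperbolic maps modelled by two-sided Young towers \cite{Y98}, even when stable leaves contract only at returns, as in \cite{MV,AMM}. There (Y1) concerns the quotient map, and (Y2) follows by joining $y$ to $y'$ along a stable and an unstable leaf. In both cases $\mu$ is uniformly comparable on $\Gamma$ to the reference measure, so tail conditions can be stated with either measure.

Fix $\eta\in(0,1]$ and $B>0$, and put $\rho=\min(1,Bd^\eta)$. For $L\in[0,\infty)^n$, let $\Lip(L)$ be the set of functions $K\colon X^n\to\R$ with
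\[
|K(x)-K(x')|\le\sum_{i=0}^{n-1}L_i\,\rho(x_i,x_i').
\]
For small $B$ this is the usual separate H\"older condition, up to normalisation. We set $L_i=0$ for $i\notin[0,n)$, write $L(A)=\sum_{i\in A}L_i$, and put
\[
\bar K(x)=K(x,Tx,\dots,T^{n-1}x)-\int K(y,Ty,\dots,T^{n-1}y)\,d\nu(y).
\]
Constants $c,C>0$ may depend on the system, on $\rho$ and on the tail assumption, but never on $n$, $L$, $K$ or the parameter $p$ below. The tails are \emph{stretched exponential of order} $\gamma\in(0,1]$ if $\int e^{cR^\gamma}d\mu<\infty$ for some $c>0$.

The model examples, for $0<\gamma<1$ and $\alpha=1/\gamma-1$, are the maps of $[0,1]$ given by
\[
T_\gamma(x)=x\Big(1+\frac{(\log2)^\alpha}{|\log x|^\alpha}\Big)\quad(x\le1/2),\qquad T_\gamma(x)=2x-1\quad(x>1/2).
\]
With the first return time to $Y=(1/2,1]$ they are nonuniformly expanding, with tails of order $\gamma$; see \cite[Appendix A]{CDKM} or \cite[Theorem 5.1]{CDM}.

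\subsection{Previous results}

For exponential tails, Chazottes and Gou\"ezel \cite{CG} proved that $\nu(\bar K>t)\le\exp(-ct^2/\|L\|_2^2)$. For polynomial tails, optimal moment bounds are in \cite{CG,GM}.

For stretched exponential tails, the best concentration inequality I know is that of Cuny, Dedecker and Merlev\`ede \cite[Theorem 4.1]{CDM}, for nonuniformly expanding maps. In homogeneous form it reads
\begin{equation}\label{eq:CDM}
\nu(\bar K>t)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|L\|_2^2},\ \frac{t^\gamma}{\|L\|_\infty^\gamma}\Big\}\Big).
\end{equation}
For Birkhoff sums they prove the moderate deviation principle for deviations $\sqrt n\ll x_n\ll n^{1/(2-\gamma)}$, and a large deviation upper bound at speed $n^\gamma$. For one Lipschitz observable of $T_\gamma$ they give a lower bound at the same speed, with a different constant. Jirak \cite[Theorems 2.7 and 2.17]{Ji} has recently obtained relative-error estimates in an initial part of the Gaussian range.

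For two-sided towers without exponential contraction, Alves, Matias and Melbourne \cite[Theorem C(a)]{AMM} bound the large deviation probabilities of Birkhoff sums by $C\exp(-cn^{\gamma/(2+2\gamma)})$.

\subsection{New results}

For $h\colon\N\to[0,\infty)$ and $p>0$ define
\[
\Lambda^h_p(L)=\sup\Big\{\sum_jL(I_j):\ I_j\subset\Z\text{ disjoint finite intervals},\ \sum_jh(|I_j|)\le p\Big\}.
\]

\begin{thm}\label{thmA}
Consider a Young system and any $h\colon\N\to[0,\infty)$ with $\int R^2e^{h(R)}d\mu<\infty$. There is a constant $C$ such that for all $n$, $L$, $K\in\Lip(L)$, $p>0$ and $\eps\in(0,1)$,
\[
\nu\Big(\bar K>\Lambda_p^h(L)+C\sqrt{p/\eps}\,\|L\|_2\Big)\le2e^{-(1-\eps)p}.
\]
\end{thm}

No regularity of $h$ is needed, so tails such as $e^{-(\log r)^2}$ or $e^{-r/\log r}$ are covered. For tails of order $\gamma$, write $\Lambda_p$ for $\Lambda^h_p$ with $h(r)=r^\gamma$. Theorem~\ref{thmA}, applied to a small multiple of this $h$, gives
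\begin{equation}\label{eq:stretched}
\nu\big(\bar K>\Lambda_p(L)+C\sqrt p\,\|L\|_2\big)\le2e^{-cp}\qquad(p>0).
\end{equation}
This compares with the earlier results as follows.
\begin{itemize}
\item Intervals of total cost at most $p$ have total length at most $p^{1/\gamma}$. Thus $\Lambda_p(L)\le p^{1/\gamma}\|L\|_\infty$, which gives \eqref{eq:CDM}. For $\gamma=1$ we have $\Lambda_p(L)\le\sqrt p\|L\|_2$, which gives a Gaussian bound as in \cite{CG}.
\item The gain over \eqref{eq:CDM} can be a power in the exponent. Let $L$ be the indicator of $M$ times at mutual distance at least $D$. Then $L(I)\le1+|I|/D$, so $\Lambda_p(L)\le p+p^{1/\gamma}/D$. Since $\bar K\le M$, we get
\[
\nu(\bar K>t)\le2\exp\big(-c\min\{t^2/M,\,(Dt)^\gamma\}\big).
\]
For $t\asymp M$ and $D\ge M^{1/\gamma-1}$ this is $2e^{-cM}$, whereas \eqref{eq:CDM} gives $2e^{-cM^\gamma}$.
\item For aperiodic two-sided towers, the large deviation speed $n^{\gamma/(2+2\gamma)}$ of \cite{AMM} improves to $n^\gamma$.
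\end{itemize}

The next theorem identifies the correct dependence on $L$. Let $L_1^*\ge L_2^*\ge\cdots$ be the nonincreasing rearrangement of $L$, and put
\[
\cN_p(L)=\Lambda_p(L)+\sqrt p\,\Big(\sum_{i>p}(L_i^*)^2\Big)^{1/2}.
\]

\begin{thm}\label{thmB}
For a Young system with tails of order $\gamma\in(0,1]$, we have $\|\bar K\|_{L^p(\nu)}\le C\cN_p(L)$ for all $p\ge2$, $n$, $L$ and $K\in\Lip(L)$. For the map $T_\gamma$, $0<\gamma<1$, and for all $p\ge2$, $n$ and $L$,
\[
c\,\cN_p(L)\le\sup_{K\in\Lip(L)}\|\bar K\|_{L^p(\nu)}\le C\,\cN_p(L).
\]
\end{thm}

For Birkhoff sums we can identify the constants too. Let $\varphi$ be H\"older with $\nu(\varphi)=0$, let $S_n=\sum_{i<n}\varphi\circ T^i$, and let $\sigma^2=\lim n^{-1}\nu(S_n^2)$. Fix $\gamma\in(0,1)$ and $\kappa,b>0$. Consider the following conditions as $r\to\infty$, uniformly over almost all $y$ with $R(y)=r$:
\begin{itemize}
\item[(U)] $\mu(R\ge r)\le e^{-(\kappa+o(1))r^\gamma}$ and $\max_{0\le j\le k\le r}(S_k-S_j)(y)\le(b+o(1))r$.
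\item[(E)] (U) holds, $\mu(R\ge r)=e^{-(\kappa+o(1))r^\gamma}$, and $S_r(y)=(b+o(1))r$.
\end{itemize}
The second part of (U) always holds with $b=\sup\varphi$. Put
\begin{equation}\label{eq:J}
\cJ_n(x)=\min_{0\le u\le x}\Big\{\frac{(x-u)^2}{2\sigma^2n}+\kappa\Big(\frac ub\Big)^\gamma\Big\}.
\end{equation}

\begin{thm}\label{thmC}
Consider a Young system, and let $x_n/\sqrt n\to\infty$.
\begin{itemize}
\item[(a)] If (U) holds, $\sigma>0$ and $x_n=O(n)$, then $\log\nu(S_n\ge x_n)\le-(1+o(1))\cJ_n(x_n)$.
\item[(b)] If (U) holds, $\sigma>0$ and $x_n=o(n)$, then $\log\nu(S_n\ge x_n)\ge-(1+o(1))x_n^2/(2\sigma^2n)$.
\item[(c)] If (E) holds, then $\sigma>0$, and $\log\nu(S_n\ge x_n)\sim-\cJ_n(x_n)$ whenever $\limsup x_n/n<b$.
\end{itemize}
\end{thm}

If $x_n=o(n^{1/(2-\gamma)})$, the minimum in \eqref{eq:J} is eventually attained at $u=0$. So (a) and (b) extend the moderate deviation principle of \cite{CDM} for H\"older observables to hyperbolic maps. The form of the rate \eqref{eq:J} is known for independent Weibull-like variables, from Nagaev \cite{Na} and Brosset, Klein, Lagnoux and Petit \cite{BKLP}.

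\begin{cor}\label{corD}
For $T_\gamma$ and every H\"older $\varphi$ with $\nu(\varphi)=0$ and $\varphi(0)>0$, condition (E) holds with
\[
b=\varphi(0),\qquad\kappa=\kappa_\gamma:=\gamma^{-\gamma}(\log2)^{1-\gamma}.
\]
The averages $S_n/n$ satisfy the large deviation principle at speed $n^\gamma$, with rate function $\kappa_\gamma(x/\varphi(0))^\gamma$ on $[0,\varphi(0)]$ and $+\infty$ elsewhere. At the critical scale, for every $z>0$,
\[
\lim_{n\to\infty}n^{-\gamma/(2-\gamma)}\log\nu\big(S_n\ge zn^{1/(2-\gamma)}\big)=-\cJ_1(z).
\]
\end{cor}

Since $\cJ_1(z)<z^2/(2\sigma^2)$ for large $z$, the moderate deviation range of \cite{CDM} cannot be enlarged.

The corollary also shows that the constants in Theorem~\ref{thmA} are sharp. Take $\rho=\min(1,B|x-y|)$ and $\varphi=f-\nu(f)$ with $f(x)=(1-Bx)_+$, so that $L_i=1$. Theorem~\ref{thmA} with $h(r)=\kappa r^\gamma$ and $\kappa\uparrow\kappa_\gamma$ shows that $\nu(S_n\ge nx)$ decays at speed $n^\gamma$ with rate at least $\kappa_\gamma x^\gamma$. For $0<x<1-\nu(f)$ the true rate is $\kappa_\gamma(x/(1-\nu(f)))^\gamma$, and $\nu(f)\to0$ as $B\to\infty$. Hence the coefficient of $\Lambda_p^h$ cannot be replaced by a universal constant smaller than $1$, nor the factor $1-\eps$ by one larger than $1$.

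\paragraph{Method.} As in \cite{CG,GM,CDM}, we use the martingale obtained by revealing the orbit backwards. We bound its increments by a renewal coupling in the style of Lindvall \cite{Li} and Young \cite{Y99}. The new step is to replace $K$ by its infimum over all coordinates lying in excursions of large total weight. The increments of the modified function are bounded above, and the total cost of the removed excursions has an exponential moment controlled by $\|L\|_2^2$. The bounded variation and unbounded observables of \cite{CDM} are not considered here.

\section{Tilings and a coupling}

A \emph{tiling} is a partition of $\Z$ into finite intervals, called tiles, each labelled by a letter $a\in\Gamma$ such that $R(a)$ is its length. A \emph{renewal} is the left endpoint of a tile. We write $\tau_k$ for the first renewal $\ge k$. A \emph{history ending at $t$} is a tiling $H$ of $\Z\cap(-\infty,t)$. Let $\PP_H$ be the law of the tiling obtained by adding tiles to $H$ one at a time. Each new label has law $g(\cdot|\omega)$, where $\omega$ lists the labels already present from right to left. By (Y1) with $j=0$,
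\begin{equation}\label{eq:g}
c\,\mu(a)\le g(a|\omega)\le C\mu(a).
\end{equation}

The suspension with roof $R$ of the natural extension of $(F,\mu)$ yields a stationary two-sided $T$-orbit $(x_i)_{i\in\Z}$ with marginal $\nu$, cut into excursions $(y,Ty,\dots,T^{R(y)-1}y)$. Reverse time by setting $X_i=x_{-i}$. The excursions become the tiles of a random tiling, whose law $\PP$ is translation invariant. The tile containing a given site has length $r$ with probability $r\mu(R=r)/\int R\,d\mu$, and $0$ is a renewal with positive probability.

Let $\cF_k$ be generated by the labelled tiles with left endpoint $<k$. They form a history $H_k$ ending at $\tau_k$. By (Y1), the conditional law of the tiling given $\cF_k$ is $\PP_{H_k}$. We always use this version of the conditional expectation.

For two tilings $\xi,\xi'$, put $\delta_i(\xi,\xi')=1$ if they do not share the labelled tile containing $i$. Otherwise put $\delta_i=\theta^s$, where $s\le\infty$ is maximal such that they share this tile and $s-1$ tiles on each side of it. After increasing $\theta$ to $\theta^\eta$, condition (Y2) shows that $X_i$ is almost surely a function of the tiling, with
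\begin{equation}\label{eq:holder}
\rho(X_i(\xi),X_i(\xi'))\le C\delta_i(\xi,\xi').
\end{equation}
Since $\PP$ has full support and $X$ is complete, $X_i$ extends to all tilings so that \eqref{eq:holder} still holds. Note also that if $\xi,\xi'$ extend the same history $H$, then
\begin{equation}\label{eq:past}
\delta_i(\xi,\xi')\le\theta^l\quad\text{for $i$ in the $l$-th tile of $H$ from the right.}
\end{equation}

The vector $(X_0,\dots,X_{n-1})$ has the law of $(T^{n-1}x,\dots,x)$ under $\nu$. Reversing the order of the variables changes neither $\Lambda^h_p(L)$ nor the rearrangement of $L$. We may therefore work with $K(X_0,\dots,X_{n-1})$ under $\PP$.

\begin{lem}\label{lem:coupling}
There is a summable nonincreasing sequence $(w_j)_{j\ge0}$ with the following property. If the histories $H,H'$ end at or before $u$, then $\PP_H$ and $\PP_{H'}$ have a coupling with $\E\,\delta_{u+j}\le w_j$ for all $j\ge0$.
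\end{lem}

\begin{proof}
Call $v\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if it is nonincreasing and integrable. If $v$ is admissible and $q<1$, then so is $x\mapsto\sum_{i\ge1}q^iv(x/(2i^2))$. We use this together with the following fact: if $\zeta_i\ge0$ and $\sum_i\zeta_i>x$, then $\zeta_i>x/(2i^2)$ for some $i$.

\emph{Overshoots.} Let $H$ end at or before $k$. If $\tau_k-k>x$, then for some $j\ge1$ a new tile of length greater than $x+j$ starts at $k-j$. By \eqref{eq:g},
\begin{equation}\label{eq:over}
\PP_H(\tau_k-k>x)\le v(x):=C\sum_{j\ge0}\mu(R>x+j).
\end{equation}
The function $v$ is admissible because $\int R^2d\mu<\infty$. It also bounds the conditional tail of the length of any new tile.

\emph{Hitting a given site.} Let $e_k$ be the infimum of $\PP_H(k\text{ is a renewal})$ over histories ending at $0$. By \eqref{eq:g} and $\gcd R=1$, there is $k_0$ with $e_k>0$ for all $k\ge k_0$. Choose $n_0>k_0$ with $v(n_0-k_0)\le1/2$. For $k\ge n_0$, we have $\tau_{k-n_0}\le k-k_0$ with probability at least $1/2$. Hence
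\[
e_k\ge e_*:=\tfrac12\min_{k_0\le l\le n_0}e_l>0\qquad(k\ge n_0).
\]

\emph{The coupling.} We proceed in rounds. A round starts with two histories ending at or before a site $u'$; initially $u'=u$.
\begin{itemize}
\item[(i)] Extend the first history until its endpoint $t$ is at least $u'+n_0$.
\item[(ii)] Using fresh randomness, extend the second history until its endpoint is at least $t$. If this endpoint exceeds $t$, the round fails.
\item[(iii)] Otherwise add pairs of tiles, drawing each pair of labels from a maximal coupling. The round fails as soon as a pair with different labels has been added. It succeeds if this never happens, and we then put $\tau_*=t$.
\end{itemize}
After a failure, the next round starts with $u'$ equal to the larger of the two endpoints. Every new label has the prescribed conditional law, so this is a coupling.

All estimates for a round are conditional on the previous rounds. Stage (iii) is reached with probability at least $e_*$. Suppose that its first $i-1$ pairs agree. By (Y1), the laws $g,g'$ of the next two labels have ratio between $e^{-C_0\theta^{i-1}}$ and $e^{C_0\theta^{i-1}}$. So these labels agree with probability at least $e^{-C_0\theta^{i-1}}$. It follows that a round fails with probability at most $q:=1-e_*e^{-C_0/(1-\theta)}<1$. It also follows that, once $i$ pairs have agreed, the round fails with probability at most $C\theta^i$.

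Let $i_*$ be the index of the first disagreement, and let $r_i$ be the larger length in the $i$-th pair. Since $|g(a)-g'(a)|\le C\theta^i\mu(a)$, treating the cases $i_*=i$ and $i_*>i$ separately gives
\[
\PP(i\le i_*<\infty,\ r_i>x)\le C\theta^i\mu(R>x).
\]
Thus $1_{\{i_*<\infty\}}\sum_{i\le i_*}r_i$ has an admissible tail bound.

Define the advance of a round as the increase of $u'$ if the round fails, and as $t-u'$ if it succeeds. The advance is at most the sum of $n_0$, two overshoots and the variable just considered. So its tail is bounded by a fixed admissible function $v_1$. The $i$-th round takes place with probability at most $q^{i-1}$, and $\tau_*-u$ is the sum of the advances. Therefore
\[
\PP(\tau_*-u>x)\le v_2(x):=\sum_{i\ge1}q^{i-1}v_1(x/(2i^2)),
\]
and $v_2$ is admissible.

The two tilings coincide from $\tau_*$ on. Let $m_j$ count the renewals of the first tiling in $[u+\lfloor j/2\rfloor,u+j]$. If $\tau_*-u\le j/2$, then $\delta_{u+j}\le\theta^{m_j}$. If $m_j<l$, then the overshoot at $u+\lfloor j/2\rfloor$ or one of the next $l-1$ tile lengths exceeds $j/(2l)$. Hence
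\[
\E\,\delta_{u+j}\le w_j:=v_2(j/2)+\sum_{l\ge1}\theta^{l-1}\,l\,v(j/(2l)),
\]
and this sequence is nonincreasing and summable.
\end{proof}

Suppose that a function $f$ of the tiling satisfies $|f(\xi)-f(\xi')|\le\sum_{i\ge u}c_i\delta_i(\xi,\xi')$, with finitely many nonzero $c_i\ge0$. Then for every history $H$ ending at or before $u$,
\begin{equation}\label{eq:forget}
|\E_Hf-\E f|\le\sum_{i\ge u}c_iw_{i-u}.
\end{equation}
To see this, write $\E f=\E[\E_{H_k}f]$, apply the lemma on $\{\tau_k\le u\}$, and let $k\to-\infty$, so that $\tau_k\to-\infty$. In particular $\E(f|\cF_k)\to\E f$ as $k\to-\infty$. This applies to indicators of cylinders, so $\bigcap_k\cF_k$ is trivial and $\PP$ is ergodic.

\section{Proof of Theorem \ref{thmA}}

Call a tile $I$ \emph{heavy} if $L(I)>1$. Heavy tiles meet $[0,n)$, so there are finitely many. Let $A$ be their union, and let $Z=\sum_{I\text{ heavy}}h(|I|)$. We write $K$ for $K(X_0,\dots,X_{n-1})$.

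\begin{prop}\label{prop:main}
For $K\in\Lip(L)$ and $s\in\{0,1\}$,
\[
\E\exp\big(s(K-\E K-L(A))+Z\big)\le\exp(C\|L\|_2^2).
\]
\end{prop}

\begin{proof}
\emph{Step 1: removing the heavy tiles.} Define a function of the tiling by
\[
G=\inf\{K(y):\ y\in X^n,\ y_i=X_i\text{ for all }i\notin A\}.
\]
Since $\rho\le1$, we have $K-L(A)\le G\le K$. Hence
\begin{equation}\label{eq:KG}
K-\E K-L(A)\le G-\E G.
\end{equation}
We claim that for any two tilings,
\begin{equation}\label{eq:onesided}
G(\xi)-G(\xi')\le C\sum_{i\notin A(\xi)}L_i\,\delta_i(\xi,\xi').
\end{equation}
Let $y'$ be a competitor in the infimum defining $G(\xi')$. Put $y_i=y_i'$ for $i\in A(\xi)$ and $y_i=X_i(\xi)$ otherwise. Then
\[
G(\xi)\le K(y)\le K(y')+\sum_{i\notin A(\xi)}L_i\,\rho(X_i(\xi),y_i').
\]
Let $i\notin A(\xi)$. If $i\notin A(\xi')$, then $y'_i=X_i(\xi')$ and \eqref{eq:holder} applies. If $i\in A(\xi')$, then the two tiles containing $i$ differ, so $\delta_i=1\ge\rho$. Taking the infimum over $y'$ proves \eqref{eq:onesided}.

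\emph{Step 2: martingale increments.} Let $D_k=\E(G|\cF_{k+1})-\E(G|\cF_k)$. By \eqref{eq:onesided}, \eqref{eq:forget} and martingale convergence, $\sum_{|k|\le m}D_k\to G-\E G$ almost surely.

Suppose that $k$ is a renewal. Let $I=[k,k+r)$ be the tile starting at $k$, and let $I^{(1)},I^{(2)},\dots$ be the preceding tiles, from right to left. Put
\[
q_k=\min(L(I),1)^2,\qquad z_k=h(r)1_{\{L(I)>1\}},\qquad U_k=\sum_{l\ge1}\theta^l\min(L(I^{(l)}),1).
\]
If $k$ is not a renewal, then $D_k=0$, and we put $q_k=z_k=U_k=0$. The variable $U_k$ is $\cF_k$-measurable, and $q_k,z_k$ are $\cF_{k+1}$-measurable. We have $\sum_kz_k=Z$. Young's convolution inequality, applied along the sequence of tiles, gives
\begin{equation}\label{eq:conv}
\sum_kU_k^2\le(1-\theta)^{-2}\sum_kq_k.
\end{equation}
Finally, define the deterministic numbers $V_u=\sum_{j\ge0}w_j\min(L_{u+j},1)$. They satisfy $V_u\le\|w\|_1$ and $\sum_uV_u^2\le\|w\|_1^2\|L\|_2^2$.

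At a renewal $k$, couple $\xi\sim\PP_{H_{k+1}}$ and $\xi'\sim\PP_{H_k}$ by Lemma~\ref{lem:coupling} with $u=k+r$. Then $D_k$ is the expectation of $G(\xi)-G(\xi')$. Split the sum in \eqref{eq:onesided} into the ranges $i<k$, $i\in I$ and $i\ge k+r$. Only tiles of $\xi$ with weight at most $1$ contribute, and in particular only sites with $L_i\le1$. Using \eqref{eq:past} in the first range and the lemma in the third, we obtain
\begin{equation}\label{eq:Dupper}
D_k\le C\big(U_k+\min(L(I),1)+V_{k+r}\big)\le C'.
\end{equation}
Exchanging $\xi$ and $\xi'$, and bounding the middle range by $L(I)$, gives
\begin{equation}\label{eq:Dabs}
|D_k|\le C\big(U_k+L(I)+V_{k+r}\big).
\end{equation}

\emph{Step 3: a supermartingale.} Put
\[
\beta_k=\sum_{r\ge1}\mu(R=r)\Big(e^{h(r)}L([k,k+r))^2+V_{k+r}^2\Big).
\]
By the Cauchy--Schwarz inequality, $\sum_kL([k,k+r))^2\le r^2\|L\|_2^2$. The hypothesis on $h$ therefore gives
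\begin{equation}\label{eq:beta}
\sum_k\beta_k\le C\|L\|_2^2.
\end{equation}
On $(-\infty,C']$ we have $e^x\le1+x+Cx^2$. By \eqref{eq:Dupper}, \eqref{eq:Dabs} and \eqref{eq:g}, there is thus a constant $C_1$ with
\[
\E(e^{sD_k}|\cF_k)\le1+C_1U_k^2+C_1\beta_k.
\]
Let $C_2=C_1(1-\theta)^{-2}$. At a renewal $k$, whether or not $I$ is heavy,
\[
0\le e^{z_k+C_2q_k}-1\le e^{C_2}e^{h(r)}L(I)^2.
\]
Using \eqref{eq:Dupper} and \eqref{eq:g} again, we get
\begin{align*}
\E\big(e^{sD_k+z_k+C_2q_k}\big|\cF_k\big)
&\le\E(e^{sD_k}|\cF_k)+e^{C'}\E\big(e^{z_k+C_2q_k}-1\big|\cF_k\big)\\
&\le\exp(C_1U_k^2+C_3\beta_k).
\end{align*}
Successive conditioning now yields
\[
\E\exp\sum_{|k|\le m}\big(sD_k+z_k+C_2q_k-C_1U_k^2\big)\le\exp\Big(C_3\sum_k\beta_k\Big).
\]
Let $m\to\infty$. By Fatou's lemma, \eqref{eq:conv} and \eqref{eq:beta}, we obtain $\E e^{s(G-\E G)+Z}\le e^{C\|L\|_2^2}$. The proposition follows from \eqref{eq:KG}.
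\end{proof}

To prove Theorem~\ref{thmA} we may assume $L\ne0$. Apply the proposition to $\lambda K\in\Lip(\lambda L)$, where $\lambda>0$ is defined by $C\lambda^2\|L\|_2^2=\eps p$. With $A$ and $Z$ defined from $\lambda L$, Markov's inequality gives
\[
\PP(Z>p)\le e^{-(1-\eps)p},\qquad\PP\big(K-\E K-L(A)>p/\lambda\big)\le e^{-(1-\eps)p}.
\]
If $Z\le p$, then $L(A)\le\Lambda_p^h(L)$ by definition. Since $p/\lambda=\sqrt{Cp/\eps}\,\|L\|_2$, the theorem follows. \qed

\section{Proof of Theorem \ref{thmB}}

\subsection{Upper bound}

We first show that
\begin{equation}\label{eq:doubling}
\Lambda_{tp}(L)\le7t^{1/\gamma}\Lambda_p(L)\qquad(t,p\ge1).
\end{equation}
Take disjoint intervals of total cost at most $tp$, and let $l=\lfloor p^{1/\gamma}\rfloor$. Those longer than $l$ can be cut into at most $2(tp)^{1/\gamma}/l\le4t^{1/\gamma}$ pieces in all, each of length at most $l$. The others can be packed greedily into at most $2t+1$ groups, each of cost at most $p$. Every piece and every group has weight at most $\Lambda_p(L)$, which proves \eqref{eq:doubling}.

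Now freeze, at a fixed point of $X$, the $\lfloor p\rfloor$ variables of $K$ with the largest $L_i$ (all of them if $p\ge n$). This gives $K'\in\Lip(L')$ with $L'\le L$ and $\|L'\|_2^2=\sum_{i>p}(L_i^*)^2$. Singletons have cost $1$, so $|K-K'|\le\sum_{i\le p}L_i^*\le\Lambda_p(L)$. By \eqref{eq:stretched} for $\pm K'$ and by \eqref{eq:doubling},
\[
\nu\big(|\bar K'|>Ct^{1/\gamma}\cN_p(L)\big)\le4e^{-ctp}\qquad(t\ge1).
\]
Consequently
\[
\|\bar K\|_p\le2\Lambda_p(L)+C\cN_p(L)\Big(1+\sum_{t=1}^\infty(t+1)^{1/\gamma}4^{1/p}e^{-ct}\Big)\le C\cN_p(L).
\]

\subsection{The return times of $T_\gamma$}\label{sec:example}

Let $y_0=1$, and let $y_{k+1}$ be the preimage of $y_k$ under the left branch of $T_\gamma$. A point $y\in Y$ has $R(y)\ge k$ exactly when $T_\gamma y\le y_{k-1}$. The density of $\mu$ is bounded above and below, so $\mu(R\ge k)\asymp y_{k-1}$. The numbers $u_k=-\log y_k$ satisfy
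\[
u_0=0,\qquad u_{k+1}-u_k=\log\big(1+(\log2)^\alpha u_{k+1}^{-\alpha}\big).
\]
They increase to infinity, and their increments decrease to $0$. Since $1/\gamma=1+\alpha$, the mean value theorem gives $u_{k+1}^{1/\gamma}-u_k^{1/\gamma}\to(\log2)^\alpha/\gamma$. Hence $u_k\sim\kappa_\gamma k^\gamma$. Concavity and $u_0=0$ also give $u_{j+l}\le u_j+u_l$. Thus
\begin{equation}\label{eq:tails}
\mu(R\ge r)=e^{-(\kappa_\gamma+o(1))r^\gamma},\qquad\frac{\mu(R\ge j+l)}{\mu(R\ge j)}\ge e^{-Cl^\gamma}\quad(j,l\ge1).
\end{equation}

\subsection{Lower bound}

Let $f$ be a positive multiple of $(x-1/2)_+$ that is $1$-Lipschitz for $\rho$. Then $\nu(f)>0$ and $c_f:=\nu(|f-\nu(f)|)>0$. It suffices to bound the supremum from below by each of the two terms of $\cN_p(L)$ separately.

Let $\epsilon_i$ be independent symmetric random signs. By symmetry and Jensen's inequality,
\begin{align*}
\E_\epsilon\E\Big|\sum_i\epsilon_iL_i(f(X_i)-\nu(f))\Big|^p
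&=\E_\epsilon\E\Big|\sum_i\epsilon_iL_i\,|f(X_i)-\nu(f)|\Big|^p\\
&\ge c_f^p\,\E_\epsilon\Big|\sum_i\epsilon_iL_i\Big|^p.
\end{align*}
Hitczenko \cite{Hi} proved that, for $p\ge2$, the norm $\|\sum_i\epsilon_iL_i\|_p$ is comparable to $\sum_{i\le p}L_i^*+\sqrt p\,(\sum_{i>p}(L_i^*)^2)^{1/2}$, with universal constants. So for some choice of signs, $K=\sum_i\epsilon_iL_if(x_i)$ gives the second term of $\cN_p(L)$.

For the first term, let $A$ now be a union of disjoint intervals $I_j$ with $\sum_j|I_j|^\gamma\le p$, and take $K=\sum_{i\in A}L_if(x_i)$. Almost surely, $X_i\in Y$ exactly when $i+1$ is a renewal. Hence, if $A+1$ contains no renewal, then $K=0$ and $|K-\E K|=\nu(f)L(A)$.

Let $[u,u+l)$ be one of the intervals $I_j+1$. Condition on the last renewal $k<u$ and on the history ending at $k$. This determines all renewals before $u$. The only information it gives about the tile starting at $k$ is that its length is at least $u-k$. By \eqref{eq:g} and \eqref{eq:tails}, the conditional probability that $[u,u+l)$ contains no renewal is at least
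\[
c\,\frac{\mu(R\ge u-k+l)}{\mu(R\ge u-k)}\ge e^{-Cl^\gamma}.
\]
Treating the intervals from left to right, we find that $A+1$ contains no renewal with probability at least $e^{-Cp}$. Therefore $\|K-\E K\|_p\ge e^{-C}\nu(f)L(A)$. Taking the supremum over $A$ completes the proof. \qed

\section{Proofs of Theorem \ref{thmC} and Corollary \ref{corD}}

Assume (U), and take $\eta$ to be the H\"older exponent of $\varphi$. Constants may now depend on $\varphi$. Write $\varphi_i=\varphi(X_i)$, and identify $S_n$ with $\sum_{0\le i<n}\varphi_i$.

\subsection{The invariance principle}

The weak invariance principle for Young towers is known \cite{MV}. We need it conditionally on a history, and we include the short derivation.

\begin{lem}\label{lem:wip}
The limit $\sigma^2$ exists. For any sequence of histories $H=H(N)$ ending at $0$, the law under $\PP_H$ of the polygonal path through the points $(k/N,S_k/\sqrt N)$, $0\le k\le N$, converges to that of Brownian motion with variance $\sigma^2$. Under (E), $\sigma>0$.
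\end{lem}

\begin{proof}
Let $\Delta_i=\E(\varphi_i|\cF_1)-\E(\varphi_i|\cF_0)$. We use Hannan's criterion in the form of \cite{DMV}. It applies to a stationary ergodic square-integrable sequence that is $\bigvee_k\cF_k$-measurable and has zero conditional mean given $\bigcap_k\cF_k$. It states that if $\sum_{i\in\Z}\|\Delta_i\|_2<\infty$, then the invariance principle holds, with $\sigma^2=\lim n^{-1}\E S_n^2=\|\sum_i\Delta_i\|_2^2$.

The $\Delta_i$ vanish unless $0$ is a renewal. In that case, let $r$ be the length of the tile starting at $0$. Lemma~\ref{lem:coupling} gives $|\Delta_i|\le Cw_{i-r}$ for $i\ge r$. Hence $\|\Delta_i\|_2\le C(\mu(R>i/2)^{1/2}+w_{\lfloor i/2\rfloor})$ for $i\ge0$, which is summable.

If $i<0$ lies in the $l$-th tile before $0$, then $|\Delta_i|\le C\theta^l$ by \eqref{eq:past}. If $l\le|i|^{1/2}$, then a tile of length at least $|i|^{1/2}$ meets $[i,0)$. By (U), the probability of this decays faster than any power of $|i|$. So the criterion applies under $\PP$. By \eqref{eq:forget}, the expectations under $\PP_H$ and $\PP$ of a bounded Lipschitz functional of the path differ by $O(N^{-1/2})$. This proves the convergence.

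Now assume (E). The bounds above show that $\sum_{i\notin[0,r)}|\Delta_i|$ is at most an almost surely finite quantity that depends only on $H_0$. By \eqref{eq:forget}, $\sum_{i\ge0}|\E_{H_0}\varphi_i|\le C$, so $\sum_{0\le i<r}\Delta_i=(b+o(1))r$. Given $H_0$, the length $r$ is unbounded, by \eqref{eq:g} and (E). Thus $\sum_i\Delta_i\neq0$ with positive probability.
\end{proof}

\subsection{Laplace transforms}

From now on $\sigma>0$. Let $N$ be large, and call a tile \emph{long} if its length exceeds $N^{1/4}$. Define
\[
\Sigma(j,k)=N^{-1/2}\sum_{j\le i<k}\varphi_i\,1_{\{\text{the tile containing $i$ is not long}\}},\qquad\hat\Sigma(j,k)=\E(\Sigma(j,k)|\cF_k).
\]
Summing \eqref{eq:past} over the tiles that are not long gives the first of the following bounds. The second is immediate.
\begin{equation}\label{eq:small}
|\Sigma(j,k)-\hat\Sigma(j,k)|\le CN^{-1/4};\qquad|\Sigma(j,k)|\le CN^{-1/4}\ \text{ if $[j,k)$ lies in one tile.}
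\end{equation}
Fix $\kappa'\in(0,\kappa)$, and let $\chi$ be either the function $r\mapsto e^{\kappa'r^\gamma}$ or the zero function. Let $W(j,k)$ be the product of $\chi(|I|)$ over the long tiles $I$ with left endpoint in $[j,k)$. The empty product is $1$.

\begin{lem}\label{lem:block}
Fix $s\in\R$. As $N\to\infty$, uniformly over histories $H$ ending at $0$ and over $0\le k\le N$,
\[
\E_H\big[e^{s\Sigma(0,k)}W(0,k)\big]=\exp\Big(\frac{s^2\sigma^2k}{2N}+o(1)\Big).
\]
\end{lem}

\begin{proof}
The probability that a long tile starts in $[0,N)$ is at most $CN\mu(R>N^{1/4})=o(1)$. Outside this event, $W(0,k)=1$ and $\Sigma(0,k)=S_k/\sqrt N$ for all $k\le N$. By Lemma~\ref{lem:wip}, it is therefore enough to prove uniform integrability.

Choose $a>1$ with $a\kappa'<\kappa$. By \eqref{eq:g} and (U),
\[
\E_HW(0,k)^a\le\Big(1+C\sum_{r>N^{1/4}}\mu(R=r)e^{a\kappa'r^\gamma}\Big)^N=1+o(1).
\]
By H\"older's inequality, it remains to show that $M=\max_{k\le N}|\Sigma(0,k)|$ satisfies
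\begin{equation}\label{eq:expM}
\limsup_{N\to\infty}\ \sup_H\E_He^{\lambda M}<\infty\quad\text{for every }\lambda>0.
\end{equation}

We use a stopping argument of John--Nirenberg type. Let $Q_N(t)=\sup_H\PP_H(M>t)$. For $t,t'>0$, let $k_0$ be the first $k$ with $|\hat\Sigma(0,k)|>t+1$. This is a stopping time. For large $N$, \eqref{eq:small} gives $\{k_0\le N\}\subset\{M>t\}$. It also gives $|\Sigma(0,k)|\le t+2$ for all $k\le\tau_{k_0}$, because $[k_0-1,\tau_{k_0})$ lies in one tile. So if $M>t+t'+2$, then $k_0\le N$ and $|\Sigma(\tau_{k_0},k)|>t'$ for some $k\in[\tau_{k_0},N]$. Conditioning on $\cF_{k_0}$ yields
\[
Q_N(t+t'+2)\le Q_N(t)Q_N(t'),\qquad\text{hence}\qquad Q_N(j(t+2))\le Q_N(t)^j\quad(j\ge1).
\]
By Lemma~\ref{lem:wip}, $\limsup_NQ_N(t)\le2e^{-t^2/(2\sigma^2)}$. Choosing $t$ so large that this is less than $e^{-(\lambda+1)(t+2)}$ proves \eqref{eq:expM}.
\end{proof}

\begin{lem}\label{lem:laplace}
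Let $N\to\infty$ and $p:=n/N\to\infty$, and fix $s\in\R$. Write $\Sigma=\Sigma(0,n)$, and let $Z$ be the sum of $|I|^\gamma$ over the long tiles meeting $[0,n)$. Then
\begin{align}
\E\,e^{s\Sigma+\kappa'Z}&\le\exp\big((s^2\sigma^2/2+o(1))p\big),\label{eq:LU}\\
\E_H\big[e^{s\Sigma}1_{\{Z=0\}}\big]&=\exp\big((s^2\sigma^2/2+o(1))p\big),\label{eq:LL}
\end{align}
the latter uniformly over histories $H$ ending at $0$.
\end{lem}

\begin{proof}
Cut $[0,n)$ into $\lceil p\rceil$ consecutive blocks $[j,k)$, all of length $N$ except possibly the last. By \eqref{eq:small}, $\Sigma$ differs from the sum of the $\hat\Sigma(j,k)$ by $o(p)$, uniformly. The factor $e^{s\hat\Sigma(j,k)}W(j,k)$ is $\cF_k$-measurable. By \eqref{eq:small} and Lemma~\ref{lem:block}, applied from the renewal $\tau_j$,
\[
\E\big(e^{s\hat\Sigma(j,k)}W(j,k)\,\big|\,\cF_j\big)=\exp\Big(\frac{s^2\sigma^2(k-\tau_j)_+}{2N}+o(1)\Big),
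\]
with a uniform error.

For \eqref{eq:LU}, take $\chi(r)=e^{\kappa'r^\gamma}$ and condition successively, using $(k-\tau_j)_+\le N$. The only tile counted in $Z$ but not in $W(0,n)$ is possibly the tile $I$ containing $-1$. It is $\cF_0$-measurable, and $\E e^{\kappa'|I|^\gamma}<\infty$ by (U).

For \eqref{eq:LL}, take $\chi=0$, so that $W(0,n)=1_{\{Z=0\}}$ under $\PP_H$. On $\{W(0,j)\ne0\}$ we have $\tau_j-j\le N^{1/4}$. Hence every full block contributes a factor $\exp(s^2\sigma^2/2+o(1))$, and a shorter last block contributes a factor bounded above and below.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Write $\cJ=\cJ_n(x_n)$. In all three parts $x_n=O(n)$, and
\[
\min\Big\{\frac{x_n^2}{8\sigma^2n},\ \kappa\Big(\frac{x_n}{2b}\Big)^\gamma\Big\}\le\cJ\le\kappa\Big(\frac{x_n}b\Big)^\gamma.
\]
So $\cJ\to\infty$ and $\cJ=o(n)$.

\emph{(a)} Take $N=\lfloor n/\cJ\rfloor$, so that $p\sim\cJ$. Fix a small $\eps>0$ and let $\kappa'=(1-\eps)\kappa$. The long tiles meeting $[0,n)$ have total length at most $Z^{1/\gamma}$. By (U), for large $n$,
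\[
S_n\le\sqrt N\,\Sigma+(1+\eps)bZ^{1/\gamma}.
\]
Suppose that $S_n\ge x_n$. Taking $u=\min\{x_n,(1+\eps)bZ^{1/\gamma}\}$ in \eqref{eq:J} gives $\cJ\le\Sigma_+^2/(2\sigma^2p)+(1+\eps)\kappa Z$. Hence, for large $n$,
\[
\frac{\Sigma_+^2}{2\sigma^2p}+\kappa'Z\ge(1-3\eps)p.
\]
Choose a finite set $\mathcal S\subset[0,\infty)$ such that, for all $y\in\R$,
\[
\max_{s\in\mathcal S}\,(sy-s^2\sigma^2/2)\ge\min\{y_+^2/(2\sigma^2),1\}-\eps.
\]
Taking $y=\Sigma/p$, we see that some $s\in\mathcal S$ satisfies $s\Sigma+\kappa'Z\ge(s^2\sigma^2/2+1-4\eps)p$. By \eqref{eq:LU} and Markov's inequality,
\[
\PP(S_n\ge x_n)\le|\mathcal S|\,e^{-(1-4\eps+o(1))p}.
\]
Since $\eps$ is arbitrary, (a) follows.

\emph{(b)} Take $N=\lfloor n^2/x_n^2\rfloor$. Then $p\sim x_n^2/n$ and $p\sqrt N\ge x_n$. Consider any sequence of histories $H$ ending at $0$. By \eqref{eq:LL} with $s=0$, we have $\PP_H(Z=0)=e^{o(p)}$. By \eqref{eq:LL} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the variables $\Sigma/p$ satisfy, under $\PP_H(\cdot|Z=0)$, the large deviation principle with speed $p$ and rate function $y^2/(2\sigma^2)$. On $\{Z=0,\ \Sigma>p\}$ we have $S_n=\sqrt N\,\Sigma\ge x_n$. Therefore
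\begin{equation}\label{eq:gausslower}
\inf_H\PP_H(S_n\ge x_n)\ge\exp\Big(-(1+o(1))\frac{x_n^2}{2\sigma^2n}\Big).
\end{equation}
This holds along any sequence of pairs $(n,x_n)$ with $\sqrt n\ll x_n\ll n$. Since $0$ is a renewal with positive probability, (b) follows.

\emph{(c)} By Lemma~\ref{lem:wip} and (a), only the lower bound on the probability remains. Passing to subsequences, we may assume that $x_n/n\to x\in[0,b)$. If $x=0$, let $u_n$ be a minimiser in \eqref{eq:J}. If $x>0$, let $u_n=x_n$. Every minimiser $u$ satisfies $x_n-u\le\sigma\sqrt{2n\cJ}=o(n)$. So in both cases
\begin{equation}\label{eq:nearmin}
\frac{(x_n-u_n)^2}{2\sigma^2n}+\kappa\Big(\frac{u_n}b\Big)^\gamma=(1+o(1))\cJ.
\end{equation}
For small $\eps>0$ put
\[
l_n=(1+\eps)\frac{u_n}b+\eps\cJ^{1/\gamma},\qquad t_n=x_n-u_n+\eps\sqrt{n\cJ},\qquad n'=n-(1+\eps)l_n.
\]
Then $l_n\to\infty$ and $\sqrt n\ll t_n\ll n$. If $x=0$, then $n'\sim n$. If $x>0$, then $n'\ge cn$ for large $n$, with $c$ independent of small $\eps$, because $x<b$.

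Consider the event that a tile starts at $0$ and has length $r\in[l_n,(1+\eps)l_n)$. By (E), it has probability $e^{-(\kappa+o(1))l_n^\gamma}$, and on it $S_r\ge u_n$ for large $n$. Condition on the history ending at $r$, and apply \eqref{eq:gausslower} to the remaining $n-r\ge n'$ sites, with threshold $t_n$. Since $u_n+t_n\ge x_n$, we obtain
\[
-\log\PP(S_n\ge x_n)\le(1+o(1))\Big(\kappa l_n^\gamma+\frac{t_n^2}{2\sigma^2n'}\Big)\le(1+C\eps^\gamma+o(1))\,\cJ.
\]
The last step uses \eqref{eq:nearmin} and the subadditivity of $u\mapsto u^\gamma$. When $x>0$ it also uses $t_n^2=\eps^2n\cJ$. Letting $\eps\to0$ proves (c). \qed

\subsection{Proof of Corollary \ref{corD}}

Use the points $y_k$ of Section~\ref{sec:example}. If $R(y)=r$, then $T_\gamma^ly\le y_{r-l}$ for $1\le l<r$. Since $\sum_ky_k^\eta<\infty$,
\begin{equation}\label{eq:exc}
\sum_{0\le l<r}|\varphi(T_\gamma^ly)-\varphi(0)|\le C.
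\end{equation}
Together with \eqref{eq:tails}, this proves (E) with $b=\varphi(0)$ and $\kappa=\kappa_\gamma$. The statement at the critical scale follows from Theorem~\ref{thmC}(c), because $\cJ_n(zn^{1/(2-\gamma)})=n^{\gamma/(2-\gamma)}\cJ_1(z)$. The same theorem and \eqref{eq:nearmin} give
\begin{equation}\label{eq:ld}
\lim_{n\to\infty}n^{-\gamma}\log\nu(S_n\ge nx)=-\kappa_\gamma(x/b)^\gamma\qquad(0<x<b).
\end{equation}

Now take $N=\lfloor n^{(1-\gamma)/2}\rfloor$, so that $p/n^\gamma\to\infty$. Only $o(n)$ long tiles can meet $[0,n)$. By \eqref{eq:exc}, their contribution to $S_n$ lies within $o(n)$ of $[0,bn]$. The remaining contribution is $\sqrt N\,\Sigma$. By \eqref{eq:LU} with $s=\pm1$, for every $\eps>0$ and all large $n$,
\[
\PP(\sqrt N|\Sigma|>\eps n)\le2e^{Cp-\eps p\sqrt N}\le e^{-p}.
\]
So the probability that $S_n/n$ lies outside a given neighbourhood of $[0,b]$ is superexponentially small at speed $n^\gamma$. With \eqref{eq:ld}, this gives the upper bound for closed sets. The rate in \eqref{eq:ld} is continuous and strictly increasing. Subtracting two tail probabilities therefore gives the lower bound for intervals $[x,x')\subset(0,b)$, and hence for all open sets. \qed

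\end{document}
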